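# Dirac resonances of a delta interaction in linear and hyperbolic potentials of arbitrary strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the resonances of the one-dimensional Dirac equation with a vector delta interaction of strength $0<g<\pi$, in an electric field that need not be weak. For the potential $\lambda x$ we show that they correspond to the complex times at which the Landau–Zener population inversion equals $-i\cot g$. If $g\ne\pi/2$, they are all simple at every field strength and form two sequences that depend analytically on $\lambda$ and $g$. If $g=\pi/2$, two of them coalesce at each of infinitely many field strengths, which accumulate at $\pi m^2/\ln2$. For the potential $\Lambda\tanh(kx)$ we prove that there are infinitely many resonances for all $\Lambda$ and $k$. We compute the displacement between the resonances of the two potentials, uniformly down to the weak-field threshold regime, where we prove that the widths grow with the field. We also obtain the exact phase shift and Wigner delay in the constant field.

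**PACS.** 03.65.Pm, 03.65.Ge

## 1 Introduction

A strong electric field makes the Dirac vacuum unstable. The works of Klein [1] and Sauter [2] traced this effect to tunnelling between the two energy continua, which in a constant field of force $\lambda$ has probability $e^{-\pi m^2/\lambda}$. A deep potential well offers a second route to pair production, in which a bound level reaches the lower continuum and acquires a width [3].

The simplest model containing both mechanisms is a vector delta interaction [4] in an electric field. González-Díaz and Villalba [5] wrote its spectral equation for a constant field in terms of parabolic cylinder functions. In [6], which is our starting point, they treated the potential $\Lambda\tanh(kx)$. For weak fields they located a resonance near $E=-m$ numerically, approximated it with Airy functions, and observed that it lies close to that of the linear potential and broadens as the field grows. Later work has considered a kink-like potential [7], and two delta centres together with their effect on pair production [8]. These studies follow particular resonances through numerical or approximate solutions.

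More is known about the Schrödinger equation. There the delta well in a uniform field has infinitely many poles, whose weak- and strong-field behaviour has been described [9,10], and there are rigorous high-energy and weak-field results for compactly supported potentials [11,12]. We know of no description of the whole resonance spectrum of the Dirac model.

In this article we give such a description for the linear potential at every field strength. The main step is a proof that resonances can collide only when $g=\pi/2$, that is, when the unperturbed level lies at the centre of the gap. For the hyperbolic potential we remove the weak-field assumption from the existence of resonances. We also prove the observations of [6] in the threshold regime, with error estimates and an explicit correction term. No step relies on numerical computation.

Section 2 derives the spectral equations and proves the statements on simplicity and existence. Section 3 classifies the resonances of the linear potential. Section 4 compares the two potentials, section 5 treats the phase shift, and section 6 discusses the results.

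## 2 The one-dimensional Dirac equation

We use natural units and the Hamiltonian $-i\sigma_3\,d/dx+m\sigma_1+V(x)-g\delta(x)$, with $m>0$. For $x\neq0$ the Dirac equation reads

$$\psi_1'=i(w\psi_1-m\psi_2),\qquad \psi_2'=-i(w\psi_2-m\psi_1),\qquad w=E-V(x),\tag{1}$$

and the delta interaction is the boundary condition

$$\psi_1(0^+)=e^{ig}\psi_1(0^-),\qquad \psi_2(0^+)=e^{-ig}\psi_2(0^-).\tag{2}$$

The functions of [6] are $\Omega_1=\psi_1$ and $\Omega_2=-i\psi_2$, and the constant in the boundary condition used there is our $-g$. Adding $\pi$ to $g$ only changes the sign of $\psi$ on a half-line, so we take $0<g<\pi$. For $V=0$ there is one bound state, $E=m\cos g$. By parity we may take $\lambda,\Lambda,k>0$.

For $\operatorname{Im}E>0$, let $\psi^\pm$ be the solutions of Eq. (1) that are square integrable at $\pm\infty$. The denominator of the Green function is

$$\Delta(E)=e^{-ig}\psi_1^+(0)\psi_2^-(0)-e^{ig}\psi_2^+(0)\psi_1^-(0).\tag{3}$$

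We continue $\psi^\pm$ to $\operatorname{Im}E<0$, normalized to be analytic and nonzero. The resonances are the zeros of $\Delta$, and their widths are $-2\operatorname{Im}E$. (Ref. [6] uses the complex conjugate convention.)

We shall use the following form of the Liouville–Green method [13]. The functions $u=\psi_1+\psi_2$ and $v=i(\psi_1-\psi_2)$ satisfy

$$u'=(m+w)v,\qquad v'=(m-w)u.\tag{4}$$

Consider a ray in the complex $x$ plane on which $w\ne\pm m$. Let $\kappa$ be a continuous square root of $m^2-w^2$ with $\operatorname{Re}(\kappa\,dx)\ge0$ in the outward direction. Put $\eta^2=\kappa/(m+w)$ and $f_\pm=\eta u\pm v/\eta$. Then

$$f_\pm'=\pm\kappa f_\pm+\frac{\eta'}{\eta}f_\mp,\qquad \frac{\eta'}{\eta}=-\frac{mw'}{2\kappa^2}.$$

A solution with $f_+=pf_-$ is therefore obtained from

$$p(x)=-\int_x^\infty e^{-2\int_x^{x'}\kappa}\,(1-p^2)\frac{d\eta}{\eta},\qquad f_-=\exp\int\Big(-\kappa\,dx+p\,\frac{d\eta}{\eta}\Big).\tag{5}$$

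Let $\mathcal V=\sup_x\int_x^\infty|e^{-2\int_x^{x'}\kappa}|\,|d\eta/\eta|$. If $\mathcal V\le1/4$, the first equation is a contraction on $|p|\le1$. Its solution satisfies $|p|\le2\mathcal V$ and is analytic in $E$. The value $p=0$ corresponds to $\psi_2/\psi_1=(w-i\kappa)/m$.

### 2.1 Delta interaction and linear potential

For $V=\lambda x$ we introduce

$$t=\frac{i(E-\lambda x)}{\sqrt\lambda},\qquad a=\frac m{\sqrt\lambda},\qquad \nu=\frac{m^2}{2\lambda}.$$

At the origin $E=-i\sqrt\lambda\,t$, so the lower half of the energy plane is $\operatorname{Re}t>0$. With a dot for $d/dt$, Eq. (1) becomes

$$\dot\psi_1=it\psi_1+a\psi_2,\qquad \dot\psi_2=-it\psi_2-a\psi_1.\tag{6}$$

For real $t$ this is the Landau–Zener problem [14]. It has the entire solution

$$A=e^{-\pi\nu/4}D_{i\nu}(z),\qquad B=-\sqrt\nu\,e^{i\pi/4-\pi\nu/4}D_{i\nu-1}(z),\qquad z=\sqrt2\,e^{3\pi i/4}t.\tag{7}$$

We recall the behaviour of the parabolic cylinder functions at large $z$ [15]. Write $[1]$ for a factor $1+O(z^{-2})$. Uniformly for bounded $\rho$,

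$$D_\rho(z)=z^\rho e^{-z^2/4}[1]-\frac{\sqrt{2\pi}}{\Gamma(-\rho)}e^{\pm i\pi\rho}z^{-\rho-1}e^{z^2/4}[1]\tag{8}$$

in closed subsectors of $\pi/4<\pm\arg z<5\pi/4$. In closed subsectors of $|\arg z|<3\pi/4$ the second term is omitted.

Write $f^*(t)=\overline{f(\bar t)}$. The pair $(-B^*,A^*)$ also solves Eq. (6), and Eq. (8) shows that

$$\psi^+=(A,B),\qquad \psi^-=(-B^*,A^*).$$

Their Wronskian $AA^*+BB^*$ is constant, and letting $t\to-\infty$ shows that it equals 1. The components of the Bloch vector,

$$S=AA^*-BB^*,\qquad X=AB^*+A^*B,\qquad Y=i(AB^*-A^*B),$$

are entire functions, real for real $t$. They satisfy

$$\dot S=2aX,\qquad \dot X=2tY-2aS,\qquad \dot Y=-2tX,\qquad S^2+X^2+Y^2=1.\tag{9}$$

Eq. (3) now takes the form

$$\Delta=\cos g-iS(t)\sin g.\tag{10}$$

To locate its zeros we use the current $J(t)=|A(t)|^2-|B(t)|^2$. Eq. (6) gives

$$\frac{\partial J}{\partial\operatorname{Im}t}=-2\operatorname{Re}t\,\big(|A|^2+|B|^2\big).\tag{11}$$

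Integrating from $\operatorname{Im}t=-\infty$ with the help of Eq. (8), we find $J>0$ for $\operatorname{Re}t<0$, and $J=e^{-\pi\nu}$ for $\operatorname{Re}t=0$.

At a zero of $\Delta$ the number $S$ is purely imaginary. Since $2AA^*=1+S$ and $2BB^*=1-S$, it follows that

$$|A|\,|A^*|=|B|\,|B^*|\ne0.\tag{12}$$

This is impossible if $J(t)$ and $J(\bar t)$ are both positive, so every zero has $\operatorname{Re}t>0$.

Suppose now that the zero is multiple. Then $X=0$, and hence $|A|\,|B^*|=|A^*|\,|B|$. Together with Eq. (12) this gives $|A|=|B|$ and $|A^*|=|B^*|$, that is,

$$J(t)=J(\bar t)=0.$$

By Eq. (11), $J$ is strictly monotonic on the vertical line through $t$ and $\bar t$. Therefore $t$ is real. Then $S$ is both real and purely imaginary, so $S=0$ and $g=\pi/2$. Finally, Eq. (9) gives $Y=\pm1$ and $\ddot S=\pm4at\neq0$. We have proved the following.

**Result 1.** *For every $\lambda>0$, the resonances of the linear potential are the numbers $E=-i\sqrt\lambda\,t$ with $S(t)=-i\cot g$. If $g\ne\pi/2$, all of them are simple. If $g=\pi/2$, a multiple resonance is purely imaginary and exactly double.*

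### 2.2 Delta interaction and hyperbolic potential

For $V=\Lambda\tanh(kx)$ we continue through the interval $-m-\Lambda<E<-|m-\Lambda|$, where the wave is damped on the left and propagates on the right. One damped and one propagating side is the situation considered in [6]. For $\operatorname{Im}E<0$ define

$$\kappa_\pm=\sqrt{m^2-(E\mp\Lambda)^2},\qquad \alpha_\pm=\frac{\kappa_\pm}{2k},\qquad \omega=\frac\Lambda k,\qquad \xi=\frac1{1+e^{2kx}},$$

with $\operatorname{Re}\kappa_\pm>0$. Let $\chi^\pm$ be the solutions that decay at $\pm\infty$, normalized by $\chi_2^+\sim e^{-\kappa_+x}$ and $\chi_1^-\sim e^{\kappa_-x}$. They are independent, because the Hamiltonian with $g=0$ has no complex eigenvalue. The continuation turns $\psi^-$ into $\chi^-$, and turns $\psi^+$ into $\xi^{-\alpha_+}$ times a power series in $\xi$.

The second component obeys $\psi_2''+(w^2-m^2-iV')\psi_2=0$, which gives

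$$\chi_2^-=\frac{E+\Lambda+i\kappa_-}{m}\,\xi^{\alpha_+}(1-\xi)^{\alpha_-}\,{}_2F_1(\alpha_++\alpha_-+i\omega,\ \alpha_++\alpha_-+1-i\omega;\ 1+2\alpha_-;\ 1-\xi).$$

By Gauss's connection formula [15], the part of $\chi^-$ with exponent $\alpha_+$ at $\xi=0$ is $-K\chi^+/\sin(2\pi\alpha_+)$, where

$$K=\frac{\pi(E+\Lambda+i\kappa_-)\,\Gamma(1+2\alpha_-)}{m\,\Gamma(1+2\alpha_+)\,\Gamma(1+d-i\omega)\,\Gamma(d+i\omega)},\qquad d=\alpha_--\alpha_+.$$

Wherever $K\ne0$ we may therefore take

$$\psi^+=\sin(2\pi\alpha_+)\,\chi^-+K\chi^+.\tag{13}$$

Let $|E|\to\infty$ in the lower half-plane. Then $\kappa_\pm=i(E\mp\Lambda)+O(1/E)$, and Stirling's formula gives

$$K\sim\frac{\pi m}{2E}\,\frac{(iE/k)^{2i\omega}}{\Gamma(2i\omega)}.$$

Eq. (5) applies on both real half-lines, with $\int|d\eta/\eta|=O(E^{-2})$. Since $\int_0^\infty(\Lambda-V)dx=\omega\ln2$, it yields at $x=0$

$$\chi_1^-\to2^{-i\omega},\qquad \chi_2^-\sim\frac m{2E}\chi_1^-,\qquad \chi_1^+\to0,\qquad \chi_2^+\to2^{i\omega}.$$

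Inserting Eq. (13) into Eq. (3), we find that the spectral equation becomes

$$\sin g\,\sin\frac{\pi\kappa_+}{k}=\frac{i\pi e^{ig}}{2\Gamma(2i\omega)}\Big(\frac{4iE}{k}\Big)^{2i\omega}\big(1+o(1)\big).\tag{14}$$

The right side is bounded. The large roots therefore lie in a horizontal strip of the variable $\varsigma=\kappa_+/k$.

On a piece of this strip of fixed length $l$ that moves to infinity, the right side tends to a constant along subsequences. The equation $\sin\pi\varsigma=\text{const}$ has two roots in each period of length 2. By Hurwitz's theorem, every sufficiently distant piece contains $l+O(1)$ roots, with an error independent of $l$. Since $l$ is arbitrary, we obtain the following.

**Result 2.** *For all $\Lambda,k>0$ and $0<g<\pi$, the hyperbolic potential has infinitely many resonances on this sheet. Their real parts are bounded. For a sufficiently large fixed $R_0$, the number with $R_0\le|E|\le R$, counted with multiplicity, is $R/k+o(R)$.*

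## 3 Resonances at arbitrary field strength

### 3.1 Continuation in the field

We return to the linear potential and first locate the resonance that comes from the bound state. Let $E$ lie in a compact subset of the square $|\operatorname{Re}E|+|\operatorname{Im}E|<m$.

On the ray $\arg x=-\pi/4$ the quantity $\operatorname{Re}w+\operatorname{Im}w$ is constant and has modulus less than $m$. At each point, $m^2-w^2$ therefore has a positive real part or a positive imaginary part, and its argument tends to $\pi/2$ at infinity. Hence $\operatorname{Re}(\kappa e^{-i\pi/4})$ has a positive lower bound independent of $\lambda$, and $\mathcal V=O(\lambda)$.

The solution (5) is proportional to $\psi^+$, because both decay on this ray. Thus $B/A$ equals $(E-i\sqrt{m^2-E^2})/m+O(\lambda)$, and by conjugation so does $-B^*/A^*$. It follows that

$$S=\frac{-iE}{\sqrt{m^2-E^2}}+O(\lambda),\qquad Y=\frac{-m}{\sqrt{m^2-E^2}}+O(\lambda).\tag{15}$$

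If the compact set has $m\cos g$ in its interior, then for small $\lambda$ it contains exactly one resonance. This resonance is simple and tends to $m\cos g$.

To follow the resonances to all fields we must prevent them from escaping to infinity. With $P=BB^*$, the spectral equation is

$$P(t)=P_g,\qquad P_g=\tfrac12+\tfrac i2\cot g.$$

Assume $g\neq\pi/2$, so that no root is real. Conjugation maps the roots for $g$ to those for $\pi-g$, so it suffices to study the first quadrant. Define

$$q=e^{-2\pi\nu},\qquad \phi=\frac{t^2}2+\nu\ln(\sqrt2\,t),\qquad \beta=-\frac{\sqrt{2\pi\nu}\,e^{i\pi/4-\pi\nu/2}}{\Gamma(1-i\nu)},\qquad c=-\frac{ia}2e^{-\pi\nu}\beta.$$

Then $|\beta|^2=1-q$ and $|c|^2=\nu q(1-q)/2$. For $|\arg t|\le\pi/3$, Eq. (8) gives

$$B=\beta e^{-i\phi}[1]+\frac{ia}{2t}e^{-\pi\nu}e^{i\phi}[1].\tag{16}$$

For $\pi/6\le\arg t\le\pi/2$ we take $\arg z=\arg t-5\pi/4$, and obtain Eq. (16) with $e^{\pi\nu}$ in place of $e^{-\pi\nu}$. For $-\pi/2\le\arg t\le-\pi/6$, Eq. (16) holds without its first term.

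Since $e^{i\phi}$ is bounded in the first quadrant, multiplication gives there

$$P=e^{\Phi}[1]+P_\infty+O(\nu/t),\qquad \Phi=\ln c-\ln t-2i\phi.\tag{17}$$

Here $P_\infty=1-q$ for $0\le\arg t\le\pi/3$, and $P_\infty=0$ for $\pi/6\le\arg t\le\pi/2$. We take $\arg c$ continuous in $\nu$, with limit $3\pi/4$ at $\nu=0$. The estimates are uniform for $0<\nu\le\nu_0$, for any $\nu_0$.

Suppose also that $|\cot g|\ge\delta>0$. Then $|P_g-P_\infty|\ge\delta/2$, and there is a radius $R_1$ such that every root with $|t|\ge R_1$ obeys the quantization rule

$$\Phi(t)=\ln(P_g-P_\infty)+2\pi in+O(1/t),\qquad n\in\mathbb Z,\tag{18}$$

with the principal logarithm. At a root in the overlap of the two sectors, the two values of $P_g-P_\infty$ have ratio $1+O(1/t)$ and the same nonzero imaginary part, so they give the same $n$. Hence $n$ is constant while a root moves continuously in $|t|\ge R_1$.

On a compact path in the parameters $(\nu,g)$ that avoids $g=\pi/2$, Eq. (18) bounds $|t|$ in terms of $|n|$, and $|n|$ in terms of $|t|$. A root followed along the path therefore stays bounded. It cannot reach either axis, and by Result 1 it is always simple. The implicit function theorem thus continues it along the whole path. The regions $g<\pi/2$ and $g>\pi/2$ are simply connected, so each root extends to a single-valued analytic function on its region. Distinct roots never meet.

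It remains to show that each integer $n$ occurs exactly once. Put

$$L=\ln\frac1{\nu\sin g}.$$

On bounded sets of $t$ we have $P=O(\nu)$, whereas $|P_g|=1/(2\sin g)$. For large $L$ all roots therefore lie in $|t|\ge R_1$, and each keeps its label $n$.

Now fix $\nu$ and let $\sin g\to0$. In the variable $s=-it^2$ we have $d\Phi/ds=1+O(1/s)$, so $\Phi$ is one-to-one on the distant part of $|\arg s|<2\pi/3$. On the boundary of this domain, and wherever $\operatorname{Re}s\le0$, the real part of $\Phi$ is bounded above. The image thus contains a right half-plane whose preimage lies in the first quadrant of $t$.

On the circles $|\Phi-\ln P_g-2\pi in|=1$, the quantity $|e^\Phi-P_g|$ is at least a constant times $|P_g|$. By Eq. (17), $P-e^\Phi=o(P_g)$ there, uniformly in $n$. Rouché's theorem gives one root in each circle, and Eq. (18) excludes any other.

Lastly, on a compact parameter path a root with large $|n|$ cannot reach $|t|=R_1$. So Eq. (18) holds with the same label whenever $|n|$ or $L$ is large. Solving it in these two limits completes the proof of the next statement.

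**Result 3.** *For $g\ne\pi/2$ and every $\lambda>0$, the resonances of the linear potential are exactly the distinct numbers*

$$E_n(\lambda,g)\quad\text{and}\quad-\overline{E_n(\lambda,\pi-g)},\qquad n\in\mathbb Z.$$

*Each $E_n$ lies in the open fourth quadrant and is real-analytic in $(\lambda,g)$. One branch in this list tends to $m\cos g$ as $\lambda\to0$. At fixed $\lambda$ and $g$,*

$$E_n^2=2\pi\lambda n+O(\ln|n|),\qquad n\to\pm\infty,\tag{19}$$

*so there are $2R^2/(\pi\lambda)+O(\ln R)$ resonances with $|E|\le R$. At fixed $n$,*

$$E_n=e^{-i\pi/4}\sqrt{\lambda L}\,\Big(1+O\Big(\frac{\ln L}L\Big)\Big),\qquad L=\ln\frac{2\lambda}{m^2\sin g},\tag{20}$$

*both as $\lambda\to\infty$ at fixed $g$ and as $\sin g\to0$ at fixed $\lambda$.*

### 3.2 Double resonances

Let $g=\pi/2$. The purely imaginary resonances correspond to the real times $t>0$ at which the two Landau–Zener populations are equal.

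The function $h=aY+tS$ satisfies $\dot h=S$ by Eq. (9). For real $t>0$ we have $|Y|\le1$, so $\pm h>a$ implies $\pm S>0$. Once this inequality holds, it therefore holds at all later times.

At a double zero, $h=\pm a$ and $\ddot S=\pm4at$, so $\pm h>a$ immediately afterwards. A double zero is thus the last real zero of $S$, and there is at most one for each $\lambda$.

There are no double zeros in very weak or very strong fields. As $\lambda\to0$, Eq. (15) gives $h/a\to-\sqrt5/2$ at $t=a/2$. There is then no zero beyond that time, and only one simple zero before it. As $\lambda\to\infty$, Eqs. (7) and (16) give $S=1+O(\nu)$ uniformly for $t\ge0$.

We may therefore restrict $\nu$ to a compact interval, chosen to contain $\nu_c=\ln2/(2\pi)$ in its interior. Eq. (16) gives the known late-time oscillation [16],

$$S=2q-1-\frac{4|c|}t\cos\Theta+O(t^{-2}),\qquad \Theta=2\phi-\arg c.\tag{21}$$

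The remainder continues analytically in $t$ and $\nu$. Its bound persists when these variables have imaginary parts of order $1/t$ and $1/\ln t$, because $e^{\pm2i\phi}$ stays bounded. Cauchy's estimates then give

$$\dot S=8|c|\sin\Theta+O(1/t),\qquad \ddot S=16|c|t\cos\Theta+O(1),\qquad \partial_\nu S=-4\pi q+O\Big(\frac{\ln t}{t}\Big).$$

The large critical points of $S$ thus form a sequence $t_j(\nu)$, with $\Theta(t_j)=\pi j+O(1/t_j)$ and $t_j^2=\pi j+O(\ln j)$. The critical values are

$$S(t_j)=2q-1-(-1)^j\frac{4|c|}{\sqrt{\pi j}}+O(1/j).\tag{22}$$

For large $j$ each of them decreases strictly with $\nu$ and vanishes exactly once. It does so near $\nu_c$, where $q=1/2$ and $16|c|^2=\ln2/\pi$.

There are only finitely many other double zeros. Otherwise they would accumulate at a double zero. Since $\ddot S\ne0$ there, the nearby critical value is analytic in $\nu$ and would vanish identically, giving a curve $t(\nu)$ of double zeros. This curve cannot reach $t=0$, where $S>0$. Nor can it reach large $t$, where the double zeros are isolated. By the same local argument at its endpoints it would continue to all $\nu$, which we have excluded.

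Finally, $S$ is monotonic between consecutive $t_j$. Up to a bounded error, its real zeros are counted by the sign changes in Eq. (22). Near $\nu_c$ we have $2q-1\sim(\lambda/\lambda_c-1)\ln2$, with $\lambda_c=m^2/2\nu_c$, and we arrive at the following.

**Result 4.** *Let $g=\pi/2$. At each field there is at most one double resonance. Apart from finitely many values, the fields at which one exists are*

$$\lambda_j=\lambda_c\Big(1+\frac{(-1)^j}{\pi\sqrt{j\ln2}}+O(1/j)\Big),\qquad \lambda_c=\frac{\pi m^2}{\ln2},\tag{23}$$

*one for each large integer $j$. The number of purely imaginary resonances is infinite at $\lambda_c$ and finite at every other field. As $\lambda\to\lambda_c$ it is asymptotic to $\lambda_c^2/[\pi^2(\lambda-\lambda_c)^2\ln2]$.*

## 4 Approximate solutions

We now compare $\Lambda\tanh(kx)$ with $\lambda x$, where $\lambda=\Lambda k$. In this section the continuation is made through the real axis near $E=-m$. For $\Lambda<2m$ this gives the sheet of section 2.2.

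To obtain estimates that survive as $\lambda\to0$, we set

$$\ell=(2m\lambda)^{-1/3},\qquad x=\ell y,\qquad E=-m+\lambda\ell\zeta,\qquad U=2m\ell u,$$

$$\epsilon=\Big(\frac\lambda{4m^2}\Big)^{2/3},\qquad \mu=k\ell=\Big(\frac{k^2}{2m\Lambda}\Big)^{1/3},\qquad \gamma=-\frac{\tan g}{\sqrt\epsilon}.$$

With $W=\tanh(\mu y)/\mu$ and $Q=W-\zeta$, Eqs. (4) and (2) become

$$\frac{dU}{dy}=-Qv,\qquad \frac{dv}{dy}=(1+\epsilon Q)U,\qquad (U,v)\big|_{0^+}=\cos g\,(U-\gamma v,\ v+\epsilon\gamma U)\big|_{0^-}.\tag{24}$$

The linear potential is the case $\mu=0$, in which we also allow $\epsilon=0$. We fix arbitrary constants $R,b_0>0$ and assume

$$\epsilon,\ |\zeta|,\ |\gamma|\le R,\qquad |b-1|\ge b_0,\quad\text{where } b=2m/\Lambda=\mu/\epsilon.\tag{25}$$

The last condition keeps the threshold $m-\Lambda$ away from $-m$. The constants $C$ below depend only on $R$ and $b_0$.

We first show that $\psi^+$ and $\psi^-$ decay uniformly on the rays $y=se^{-i\vartheta}$ and $y=-se^{i\vartheta}$ respectively, for a small fixed $\vartheta>0$. The construction (5) applies to Eq. (24) with

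$$\kappa^2=-Q(1+\epsilon Q),\qquad \frac{d\eta}\eta=-\frac{dQ}{4Q(1+\epsilon Q)}.$$

Let $T=\tanh(\mu se^{i\vartheta})$ and $\sigma_1=\pi/(4\sin\vartheta)$. The identity

$$\tanh(r+ir')=\frac{\sinh2r+i\sin2r'}{\cosh2r+\cos2r'}$$

shows that $\vartheta_1\le\arg T\le\vartheta$ for $0<\mu s\le\sigma_1$, with some $\vartheta_1>0$. For $\mu s\ge\sigma_1$ we have $|T-1|\le3e^{-(\pi/2)\cot\vartheta}$, and we choose $\vartheta$ so that this is much smaller than $b_0\vartheta$ and $\vartheta$. Moreover $|W|\ge C^{-1}\min(s,1/\mu)$. Hence $Q/W$ is as close to 1 as we wish for $s\ge s_0$, if $s_0$ is large and $\mu$ is small.

On the right ray, $Q$ and $1+\epsilon Q$ then have arguments in $[-2\vartheta,\vartheta/2]$. So $\arg\kappa^2\in[\pi-4\vartheta,\pi+\vartheta]$.

On the left ray, $\kappa^2=Z(1-Z/b)/\mu$ with $Z=T+\mu\zeta$. For $\mu s\le\sigma_1$ we have $\arg Z\in[\vartheta_1/2,2\vartheta]$, so $1-Z/b$ lies in the lower half-plane and has modulus at least $\sin(\vartheta_1/2)$. For $\mu s\ge\sigma_1$, the numbers $Z$ and $1-Z/b$ equal $1$ and $1-1/b$ up to relative errors much smaller than $\vartheta$. By continuity, $\arg\kappa^2\in[-\pi-\vartheta,2\vartheta]$ throughout. For $\mu=0$ the first of these two cases applies to the whole ray, with $-Q$ and $-\epsilon Q$ in place of $Z/\mu$ and $Z/b$.

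On both rays the sign of $\kappa$ can therefore be chosen so that

$$|\arg(\kappa\,dy/ds)|\le\frac{\pi-\vartheta}2,\qquad |1+\epsilon Q|\ge C^{-1}.$$

After increasing $s_0$ and decreasing $\mu$, we have $\operatorname{Re}(\kappa\,dy/ds)\ge3$ and $|d\ln\eta/ds|\le1/2$ for $s\ge s_0$. Thus $\mathcal V\le1/12$. The coefficients of Eq. (24) are bounded for $s\le s_0$, so Eq. (5) gives solutions, analytic in $\zeta$, with

$$|U|+|v|\le Ce^{-2s}\big(|U(0)|+|v(0)|\big).\tag{26}$$

These solutions are $\psi^\pm$. For the linear potential this follows from Eq. (8). For the hyperbolic potential they are Frobenius solutions in $e^{\mp2kx}$, and for $\operatorname{Im}\zeta>0$ the limiting value of $\kappa$ chosen above is the one that gives decay on the real half-line.

Two solutions with the same $\epsilon$, belonging to $Q$ and $Q_0$, satisfy

$$\frac d{dy}(v_0U-U_0v)=-(Q-Q_0)(v_0v+\epsilon U_0U).\tag{27}$$

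On the rays, $|W-y|\le C\mu^2|y|^3$. Integrating Eq. (27) and using Eq. (26), we see that the directions of $(U,v)$ at $y=0$ differ by $O(\mu^2)$ for the two potentials. With a common local normalization, so do the functions $\Delta$. At $\mu=0$ the same Wronskian, formed for two values $\epsilon$ and $\epsilon'$, has derivative $-(\epsilon-\epsilon')QU_0U$. Hence $\Delta$ is Lipschitz continuous in $\epsilon$ down to $\epsilon=0$.

For $\epsilon=\mu=0$ the solutions are $v^-=\mathrm{Ai}(\zeta-y)$ and $v^+=\mathrm{Ci}(\zeta-y)$, where $\mathrm{Ci}=\mathrm{Bi}-i\,\mathrm{Ai}$. The spectral equation reduces to that of the Schrödinger problem [9,10],

$$\pi\gamma\,\mathrm{Ai}(\zeta)\,\mathrm{Ci}(\zeta)=1.\tag{28}$$

It has no real root, since $\operatorname{Im}(\mathrm{Ai}\,\mathrm{Ci})=-\mathrm{Ai}^2$ on the real axis. Put $M=\mathrm{Ai}'(\zeta)/\mathrm{Ai}(\zeta)$. Airy's equation gives

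$$\operatorname{Im}M=-\frac{\operatorname{Im}\zeta}{|\mathrm{Ai}(\zeta)|^2}\int_0^\infty|\mathrm{Ai}(\zeta+s)|^2ds.\tag{29}$$

At a root, the logarithmic derivative of $\mathrm{Ai}\,\mathrm{Ci}$ is $2M+\gamma$, which is not real. The roots are therefore simple.

Together with Result 1, this shows that at $\mu=0$ all zeros are simple throughout the compact range $\epsilon,|\gamma|\le R$, $|\zeta|\le R+1$. Rouché's theorem now pairs the resonances $\zeta$ of the hyperbolic potential with the resonances $\zeta_0$ of the linear one, with $\zeta-\zeta_0=O(\mu^2)$ uniformly.

To find the coefficient, we form the following averages with the resonant solution, along the contour made of the two rays:

$$\langle f\rangle=\frac{\int f\,\mathcal N\,dy}{\int\mathcal N\,dy},\qquad \mathcal N=v^2+\epsilon U^2=u^2+v^2.$$

Eq. (27), applied on each ray to two neighbouring energies, shows that the denominator is a nonzero multiple of $d\Delta/d\zeta$. By compactness it is bounded away from zero.

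Next we apply Eq. (27) to the two resonant solutions. Their Wronskian is continuous at the origin, so

$$\int(W-y-\zeta+\zeta_0)(v_0v+\epsilon U_0U)\,dy=0.$$

Dominated convergence, justified by Eq. (26), gives uniformly

$$\zeta-\zeta_0=-\tfrac13\mu^2\langle y^3\rangle+o(\mu^2),\tag{30}$$

where the average refers to the linear potential. The same identity for a change of field at fixed $k$ and $g$ gives $\partial E/\partial\lambda=\ell\langle W\rangle$. In the linear case this is $\langle x\rangle$.

The third moment can be evaluated by a hypervirial argument. For the linear potential, put $\mathcal H=w\mathcal N-m(u^2-v^2)$. Eq. (4) gives

$$\mathcal N'=4muv,\qquad \mathcal H'=-\lambda\mathcal N,\qquad \mathcal N''=4(m^2-w^2)\mathcal N+4w\mathcal H.$$

At the origin $\mathcal N$ is continuous. Inserting $\psi\propto(A,B)$ on the right and $\psi\propto(-B^*,A^*)$ on the left, we find that the jumps of $2uv$ and $u^2-v^2$ are in the ratio $Y/X$. We integrate the last equation against $1$ and $x$, and use $(j+1)\int x^j\mathcal H\,dx=\lambda\int x^{j+1}\mathcal N\,dx$. The result is

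$$\begin{aligned}\frac{\lambda Y}{2X}&=m^2-E^2+3E\lambda\langle x\rangle-\tfrac32\lambda^2\langle x^2\rangle,\\ 0&=(m^2-E^2)\langle x\rangle+\tfrac52E\lambda\langle x^2\rangle-\tfrac43\lambda^2\langle x^3\rangle.\end{aligned}\tag{31}$$

These relations determine $\langle x^3\rangle$. To return to the energy we use $\lambda\ell\mu^2=k^2/2m$.

It remains to examine the widths. At $\epsilon=\mu=0$, multiplying the potential $y$ by a factor $f$ changes a root $\zeta(\gamma)$ of Eq. (28) into $f^{2/3}\zeta(\gamma f^{-1/3})$. Differentiating at $f=1$ and using $\gamma\,d\zeta/d\gamma=-1/(2M+\gamma)$, we obtain

$$\langle y\rangle=\frac23\zeta+\frac1{3(2M+\gamma)}.\tag{32}$$

By Eq. (29), both terms have negative imaginary part when $\operatorname{Im}\zeta<0$. By compactness, $\operatorname{Im}\langle W\rangle<0$ for all sufficiently small $\epsilon$ and $\mu$. We collect these conclusions.

**Result 5.** *Assume (25) and let $\mu$ be small. Each resonance of either potential has exactly one resonance of the other within a distance $O(k^2/m)$, and both are simple. If $E$ is the resonance of the linear potential, that of the hyperbolic potential is*

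$$E_{\rm hyp}=E-\frac{k^2}{4\lambda}\left[(m^2+4E^2)\frac{\partial E}{\partial\lambda}+\frac{5E}3\Big(\frac{m^2-E^2}\lambda-\frac Y{2X}\Big)\right]+o\Big(\frac{k^2}m\Big)\tag{33}$$

*as $\mu\to0$, uniformly in the range (25). Here $X$ and $Y$ are evaluated at $t=iE/\sqrt\lambda$. If $\epsilon$ is also small, then*

$$E_{\rm hyp}=-m+\Big(\frac{\lambda^2}{2m}\Big)^{1/3}\big(\zeta+O(\epsilon+\mu^2)\big),\tag{34}$$

*where $\zeta$ is a root of Eq. (28), and the width increases strictly with $\Lambda$ at fixed $k$ and $g$.*

Since $R$ is arbitrary, Eq. (33) applies to every resonance of Result 3 as $k\to0$ at fixed $\lambda$. The uniformity makes it valid also for $\Lambda\ll m$, the case studied in [6], provided $k^2\ll m\Lambda$.

## 5 Phase shifts

The linear potential has no asymptotically free waves, but scattering amplitudes can be defined through the conserved current. For real $E$, the solutions $\psi^\pm$ of section 2.1 carry the currents $\pm e^{-\pi\nu}$. The time-reversed solution $\psi^{\rm in}=(\overline{\psi_2^-},\overline{\psi_1^-})$ carries the current $e^{-\pi\nu}$ and represents the incident wave.

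We match $\psi^{\rm in}+\mathcal R\psi^-$ on the left to $\mathcal T\psi^+$ on the right by means of Eq. (2). Taking the Wronskian with $\psi^-$ gives

$$\mathcal T=\frac{e^{-\pi\nu}}{\cos g-iS(iE/\sqrt\lambda)\sin g}.\tag{35}$$

For $g=0$ this reproduces Sauter's probability $e^{-\pi m^2/\lambda}$. The phase shift due to the delta interaction is $\varphi=-\arg\Delta$, and by Eq. (9) the Wigner delay is

$$\tau=\frac{d\varphi}{dE}=-\frac{2m\sin g}\lambda\,\operatorname{Im}\frac X\Delta.\tag{36}$$

Since $S(0)=J(0)=e^{-\pi\nu}$, the barrier is perfectly transparent at $E=0$ when $g=\pi/2$, whatever the field. Using $D_\rho(0)=2^{\rho/2}\sqrt\pi/\Gamma(\frac{1-\rho}2)$, we find that the delay at this point is

$$\tau=\frac{4\pi\nu\,e^{\pi\nu/2}}{\sqrt\lambda}\,\operatorname{Re}\frac{e^{-i\pi/4}}{\Gamma(\frac12-\frac{i\nu}2)\,\Gamma(1+\frac{i\nu}2)}.\tag{37}$$

## 6 Discussion of the results

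The weak-field resonance of the delta interaction belongs to an infinite family. In a constant field with $g\ne\pi/2$, every member of the family can be followed without ambiguity to arbitrarily strong fields, and its real part never changes sign. Collisions require the unperturbed level to lie at the centre of the gap. They accumulate at the field for which Sauter's tunnelling probability is exactly $1/2$.

The supercritical coupling $g=\pi$ is a singular limit. Eq. (10) gives $\Delta=-1$ there, so there is no resonance at all. The approximate value proposed for this coupling in [5] therefore does not correspond to a pole. Eq. (20) shows how the poles disappear: as $g\to\pi$ at fixed field, they recede to infinity like $\sqrt{\ln(1/\sin g)}$. The slowness of this motion is consistent with the resonance found near $-m$ in [6] for $|g|=0.99\pi$.

For the hyperbolic potential, resonances exist for all values of the parameters. Near threshold, the accuracy of the linear approximation is controlled by $k^2/(m\Lambda)$, and Eq. (33) gives its leading error.

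We have proved simplicity for the hyperbolic potential only in the range of Result 5, and growth of the widths with the field only in the threshold regime. The neighbourhood of $\Lambda=2m$, where a second channel opens at $E=-m$, is not covered by the comparison.
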